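# Instance-optimal detection and localization of high-dimensional change-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to every vector $\theta\in\mathbb R^d$ a number $D(\theta)$, given by a one-dimensional integral, and show that it governs Gaussian change-point problems jump by jump, uniformly in the dimension. A single change with normalized jump $\theta$ becomes detectable at $D(\theta)=\log\log n$. Its relative localization error is of order $1/D(\theta)$. Analogous formulas give the exact threshold for multiple changes and the exact first-order delay in sequential detection. Our procedures know nothing about the jump, while our lower bounds hold even if its entries are known up to order and sign. All of this follows from one theorem: as the level tends to zero, a single test of a Gaussian mean is asymptotically as efficient as the best test invariant under signed permutations, at every alternative and in every dimension.

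## 1. Introduction

Enikeeva and Harchaoui [EH] asked how large a change in the mean of $n$ Gaussian vectors in $\mathbb R^d$ must be to be detected, and whether one test can reach this limit without knowing the structure of the change. They studied $s$-sparse jumps and obtained upper and lower bounds that do not match. The best later results I know are these.

* **Rates.** Liu, Gao and Samworth [LGS] showed that the minimax squared signal strength is of order $L+s\log(1+\sqrt{dL}/s)$, where $L=\log\log 8n$. They found the constant when $s^2\gg dL$ and left the sparse case open. Pilliat, Carpentier and Verzelen [PCV] found the rate for multiple changes.
* **Sharp boundaries.** The sparse-mixture boundary of Ingster [I] and Donoho and Jin [DJ] (see also [CW]) was extended to change-points in [ChW], [HHCC] and, for the present problem, by Xiang and Gao [XG]. These extensions use power-law calibrations such as $s=d^{1-\beta}$, and a common value or lower bound for the nonzero entries. In some regimes they determine only the exponent of the critical signal.
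* **Sequential detection.** The optimal delay is known for fixed $d$ [Lo]. Chan [Ch] treated equal shifts under a power-law calibration.
* **Localization.** Optimal results are known for $d=1$ [VFLR] and for dense changes [KL]. For sparse changes, the error is essentially the inverse squared jump size once the signal is strong enough for its direction to be estimated [WS]. I know of no rate valid down to the detection threshold for all $s$.

These results concern special signals, or the worst signal in a class. We determine the limit for **each jump vector**, with no sparsity assumption and no relation between $n$ and $d$, and we attain it adaptively. As corollaries we obtain the constant left open in [LGS] and the minimax localization rate for sparse changes. The main theorem is a testing counterpart of the oracle results of compound estimation [JZ].

## 2. Results

Let $P_\theta=N(\theta,I_d)$. Let $Z$ be a standard normal scalar, with density $\phi$ and distribution function $\Phi$. For $\mu\in\mathbb R$ and $\theta\in\mathbb R^d$ put
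$$\ell_\mu(x)=e^{-\mu^2/2}\cosh(\mu x),\qquad \ell_\theta=\frac1d\sum_{j=1}^d\ell_{\theta_j},$$
$$\boxed{D(\theta)=d\;\mathbb E\big[\ell_\theta(Z)\log\ell_\theta(Z)\big].}$$
Thus $D(\theta)/d$ is the Kullback–Leibler divergence from $N(0,1)$ of one randomly chosen, randomly signed coordinate of the observation.

The *orbit* of $\theta$ is the set of its signed permutations. Let $\bar P_\theta$ be the average of $P_{\theta'}$ over the orbit, and let $\Lambda_\theta=d\bar P_\theta/dP_0$.

Fix $\delta\in(0,1/2]$ and write $D_\pm(\theta)=D((1\pm\delta)\theta)$. **The positive constants $c,C,L_0$ depend only on $\delta$.** They may change from line to line.

**Theorem 1 (a universal test).** Let $d\ge1$ and $L\ge L_0$.

(a) There is a closed convex set $A=A(d,L,\delta)$, given in (6), such that $P_0(A^c)\le e^{-L}$ and
$$P_\theta(A)\le e^{-cD_-(\theta)}\quad\text{for every }\theta\text{ with }D_-(\theta)\ge L.$$

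(b) If $D_+(\theta)\le L$, then every test of $P_0$ with level $e^{-L}$ has power at most $e^{-cL}$ against $\bar P_\theta$.

So suppose some test invariant under signed permutations, even one designed for $\theta$, has level $e^{-L}$ and power above $e^{-cL}$ at $\theta$. Then our test has power at least $1-e^{-cL}$ at $\frac{1+\delta}{1-\delta}\theta$. The comparison includes the chi-squared, maximum and scan tests, and two-sided higher criticism. Since $L_0$ does not depend on $d$, one can let $\delta\to0$ slowly as $L\to\infty$.

### One change

We observe $X_i=m_0+\Delta\mathbf 1\{i>\tau\}+\xi_i$ for $1\le i\le n$. The $\xi_i$ are independent $N(0,I_d)$ and $m_0$ is unknown. Put
$$N_t=\frac{t(n-t)}n,\qquad z_t=\log\frac t{n-t},\qquad \theta=\sqrt{N_\tau}\,\Delta .$$
We call $\theta$ the normalized jump. As in [EH], $\tau$ lies in a given set $I\subseteq\{1,\dots,n-1\}$. Let $K$ be the number of distinct values of $\lfloor z_t\rfloor$ for $t\in I$. Given a level $\alpha\in(0,1)$, put $L=\log(K/\alpha)$. If all locations are allowed and $\alpha$ is fixed, then $L=\log\log n+O(1)$.

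**Theorem 2 (detection).** Suppose $L\ge L_0$.

(a) One level-$\alpha$ test has power at least $1-e^{-cD_-(\theta)}$ whenever $\tau\in I$ and $D_-(\theta)\ge L$.

(b) If $D_+(\theta)\le L$, every level-$\alpha$ test has power at most $\alpha+e^{-cL}$ against some change located in $I$ with normalized jump in the orbit of $\theta$.

**Theorem 3 (localization).**

(a) Suppose $L\ge L_0$. There is an estimator $\hat\tau$ such that, whenever $\tau\in I$, $D_-(\theta)\ge L$ and $0<r\le N_\tau$,
$$\mathbb P(|\hat\tau-\tau|>r)\le\alpha+C\exp\{-cD_-(\theta)\,r/N_\tau\}.$$

(b) Fix $\theta$, $\tau$ and an integer $1\le k\le N_\tau/2$. For every estimator there is a change at some $t\in\{\tau,\tau+k\}$, with normalized jump in the orbit of $\theta$, for which
$$\mathbb P(|\hat\tau-t|\ge k/2)\ge\tfrac14\exp\{-C(1+D_+(\theta))\,k/N_\tau\}.$$

### Many changes

Now let the mean be piecewise constant, with any number of changes. For a change with jump $\Delta$ between segments of lengths $r$ and $r'$, put
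$$\theta=\sqrt{\frac{rr'}{r+r'}}\,\Delta,\qquad L=\log\frac{n}{\alpha\min(r,r')}.$$

**Theorem 4.**

(a) There is a procedure that reports intervals such that, with probability at least $1-\alpha$, all of them contain a change. Each change with $D_-(\theta)\ge L\ge L_0$ is, with probability at least $1-e^{-cL}$, the only change in some reported interval.

(b) Suppose $r+r'\le n/2$, $L\ge L_0$, $\theta\ne0$ and $D_+(\theta)\le L$. Every level-$\alpha$ test of "no change" has power at most $\alpha+e^{-cL}$ against some signal containing a change with these segment lengths and normalized jump in the orbit of $\theta$.

### Sequential detection

Let $X_1,X_2,\dots$ be independent, with law $P_0$ up to time $\nu$ and $P_\Delta$ afterwards. Write $\mathbb E_\infty$ for expectation when there is no change. For $\Delta\ne0$ and $\gamma>1$, let $m>0$ be the unique solution of
$$D(\sqrt m\,\Delta)=\log(\gamma/m).$$

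**Theorem 5.**

(a) For every $d$ and $\gamma$ there is a stopping time $T$ with $\mathbb E_\infty T\ge\gamma$ such that, for all $\nu$ and all $\Delta$ with $\gamma\ge C(m+1)$,
$$\mathbb E[(T-\nu)_+\mid X_1,\dots,X_\nu]\le(1+\delta)(m+1).$$

(b) For each such $\Delta$, every stopping time $T\ge 1$ with $\mathbb E_\infty T\ge\gamma$ has $\mathbb E[T-\nu\mid T>\nu]\ge(1-\delta)m$ for some $\nu$ and some jump in the orbit of $\Delta$.

For fixed $d$ and $\Delta$ this reduces to Lorden's formula $m\sim2\log\gamma/\|\Delta\|^2$.

### Sparse classes

Define
$$R(d,s,L)=\max\{\|\theta\|:\ \|\theta\|_0\le s,\ D(\theta)\le L\}.$$

**Theorem 6.** Let $L\to\infty$, with $1\le s\le d$ varying arbitrarily. Put $a=\log(d/s)$ and $b=\log(s/L)$. Then $R^2\sim s\mu_*^2$ in the following cases.

| Case | Regime | $\mu_*^2$ |
|---|---|---|
| (i) | $dL/s^2=O(1)$, $L=o(d)$ | $2\operatorname{arsinh}(\sqrt{dL}/s)$ |
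| (ii) | $dL/s^2\to\infty$, $b\ge a/3$ | $a-b$ |
| (iii) | $dL/s^2\to\infty$, $0\le b\le a/3$ | $2(\sqrt{a+b}-\sqrt b)^2$ |
| (iv) | $dL/s^2\to\infty$, $b\le0$ | $2a+2L/s$ |

Up to subsequences, the only other regime is $s\asymp d\asymp L$. In all regimes, $R^2\asymp L+s\log(1+\sqrt{dL}/s)$.

Under power-law calibrations, (ii) and (iii) are the expressions of [ChW, XG].

**Corollary 7.** Consider one $s$-sparse change at an arbitrary location. Let $n\to\infty$, with $d$ and $s$ arbitrary.

(a) At any fixed level, the minimax detection threshold for $\|\theta\|$ is $(1+o(1))R(d,s,\log\log n)$. It is attained without knowledge of $s$.

(b) Let $\log\log n\le M\le n/5$. The least value of $\|\theta\|^2$ above which one can guarantee $|\hat\tau-\tau|\le N_\tau/M$ with probability $0.9$ is of order
$$M+s\log(1+\sqrt{dM}/s).$$

All results assume white Gaussian noise of known variance. The constants in the exponents of Theorem 3 are not sharp.

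## 3. Two tools

Put $S_\theta(x)=\sum_j\log\ell_\theta(x_j)$. This is a mixture score of the kind used in [XS]. It is convex, $\mathbb E_0e^{S_\theta}=1$, and $\mathbb E_\theta S_\theta=D(\theta)$. Also
$$D(\theta)=d\,\mathbb EH(\ell_\theta(Z)-1),\qquad H(u)=(1+u)\log(1+u)-u .$$
For $t\ge0$ let
$$q_t(\mu)=\mathbb P(|\mu+Z|>t)-\mathbb P(|Z|>t)=\int_0^{|\mu|}[\phi(t-y)-\phi(t+y)]\,dy. \tag{1}$$
Write $\vartheta\preceq\theta$ if $\sum_jq_t(\vartheta_j)\le\sum_jq_t(\theta_j)$ for all $t$. This holds in particular if $|\vartheta_j|\le|\theta_j|$ for all $j$.

**Lemma 1.** Let $m_2=\|\theta\|^2/d$.

1. If $\vartheta\preceq\theta$, then $D(\vartheta)\le\mathbb E_\theta S_\vartheta\le D(\theta)$.
2. $D(\lambda\theta)\ge\lambda D(\theta)$ for $\lambda\ge1$.
3. $\frac d2(m_2-\log(1+m_2))\le D(\theta)\le\|\theta\|^2/2$. In particular, $D(\theta)\ge\|\theta\|^4/(12d)$ if $m_2\le1$.
4. $-\mathbb E_0S_\theta\le5D(\theta)$.

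*Proof.* 1. The first inequality holds because $\log\ell_\vartheta(x)$ increases with $|x|$. The second is Gibbs' inequality, since $\mathbb E_\theta S_\vartheta=d\,\mathbb E[\ell_\theta\log\ell_\vartheta]$.

2. The function $F(\lambda)=\mathbb E_{\lambda\theta}S_\theta$ is convex, with $F(0)\le0$ and $F(1)=D(\theta)$. So $D(\lambda\theta)\ge F(\lambda)\ge\lambda D(\theta)$.

3. Let $V$ be a uniformly chosen entry of $\theta$ with a random sign. In terms of mutual information,
$$D(\theta)=\|\theta\|^2/2-d\,\mathrm{MI}(V;V+Z). \tag{2}$$
Now use $0\le\mathrm{MI}\le\frac12\log(1+m_2)$.

4. By Jensen's inequality, $\ell_\theta\ge e^{-m_2/2}$. If $m_2\ge3$, then $-\mathbb E_0S_\theta\le dm_2/2\le2D(\theta)$ by part 3. If $m_2<3$, use $x-1-\log x\le5H(x-1)$ for $x\ge e^{-3/2}$, which follows by comparing second derivatives. ∎

We use two facts about a convex set $A$. The map $y\mapsto P_y(A)$ is log-concave (Prékopa). The map $y\mapsto\Phi^{-1}(P_y(A))$ is concave, by Ehrhard's inequality [E] applied to translates of $A$. The second fact forces a sharp threshold; see [PV] for a related use.

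**Lemma 2.** Let $0<\eta\le1$.

(a) Let $A$ be closed and convex, and let $t\ge4$. If $P_0(A^c)\le e^{-t}$ and $P_\theta(A^c)\ge e^{-\eta^2t/32}$, then $P_{(1+\eta)\theta}(A)\le e^{-\eta^2t/8}$.

(b) Let $S:\mathbb R^d\to\mathbb R$ be convex, with $\mathbb E_0e^S\le1$ and $\mathbb E_\theta S\ge k$. If $k$ is large enough in terms of $\eta$, then
$$P_{(1+\eta)\theta}(S\le k-1)\le e^{-\eta^2(k-1)/8}.$$

*Proof.* (a) Put $g(\lambda)=\Phi^{-1}(P_{\lambda\theta}(A))$. We have $\Phi(-\sqrt t)\ge e^{-t}$ for $t\ge4$, and $\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$. Hence $g(0)\ge\sqrt t$ and $g(1)\le\eta\sqrt t/4$. By concavity,
$$g(1+\eta)\le(1+\eta)g(1)-\eta g(0)\le-\eta\sqrt t/2 .$$

(b) Some $t\ge k-1$ has $P_\theta(S>t)\ge t^{-2}$, since otherwise $\mathbb E_\theta S\le k-1+1/(k-1)<k$. By Markov's inequality, $P_0(S>t)\le e^{-t}$. Apply (a) to $\{S\le t\}$. ∎

## 4. Proof of Theorem 1(b)

We compare the orbit of $\theta$ with an independent resampling of its entries. Such comparisons are made in [HN, LH], with bounds that depend on the range of the entries. Convexity lets us avoid that dependence.

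**Lemma 3.** Let $\iota_1,\dots,\iota_d$ be independent and uniform on $\{1,\dots,d\}$, and let $M_k=\#\{j:\iota_j\le k\}$. For $0<\eta\le1$, the event
$$B=\{|M_k-k|\le\eta k\text{ for all }k\le d\}$$
has probability at least some $p(\eta)>0$, uniformly in $d$.

*Proof.* Choose $k_0$ with $\sum_{k>k_0}2e^{-\eta^2k/3}\le1/2$. If $d\le2k_0$, then $\mathbb P(B)\ge d!/d^d\ge e^{-2k_0}$.

Otherwise, the probability that each of $1,\dots,k_0$ appears exactly once is
$$\frac{d(d-1)\cdots(d-k_0+1)}{d^{k_0}}\Big(1-\frac{k_0}d\Big)^{d-k_0}\ge(2e)^{-k_0}.$$
Given this event, $M_k-k_0$ is binomial with mean $k-k_0$ for $k>k_0$. By Bernstein's inequality and the choice of $k_0$, the conditional probability of $B$ is at least $1/2$. ∎

We may assume $\theta\ne0$. By the Neyman–Pearson lemma, the best test of level $e^{-L}$ accepts on a sublevel set $A$ of $\Lambda_\theta$. This set is convex and invariant under signed permutations.

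Put $\eta=\delta/18$ and $\vartheta=(1+6\eta)\theta$. Lemma 1(2) gives $D(\vartheta)\le(1-6\eta)L$. Suppose, for a contradiction, that the power is at least $e^{-\eta^2L/32}$. Then Lemma 2(a) gives
$$P_{(1+\eta)\theta}(A)\le e^{-\eta^2L/8}.$$

Let $a_1\ge\dots\ge a_d$ be the absolute entries of $\vartheta$, and put $a_{d+1}=0$. Let $V_j=\pm a_{\iota_j}$, with independent random signs. The mixture $\mathbb E P_V$ has density $e^{S_\vartheta}$ with respect to $P_0$. Define $Q=\mathbb E[P_V\mid B]$. We bound $\mathrm{KL}(Q\|P_0)$ in two ways.

*Lower bound.* On $B$, for every $r$, the sum of the $r$ largest $|V_j|$ is
$$\sum_k(a_k-a_{k+1})\min(r,M_k)\ge(1-\eta)(a_1+\dots+a_r).$$
Since $(1-\eta)(1+6\eta)\ge1+\eta$, this is at least the corresponding sum for $(1+\eta)\theta$. By Abel summation, every linear functional has a maximum on the orbit of $V$ that is at least its value at $(1+\eta)\theta$. So $(1+\eta)\theta$ lies in the convex hull of that orbit.

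Log-concavity and invariance now give $P_V(A)\le P_{(1+\eta)\theta}(A)$ on $B$. Thus $Q(A)\le e^{-\eta^2L/8}$, and by data processing
$$\mathrm{KL}(Q\|P_0)\ge(1-e^{-\eta^2L/8})L-\log2 .$$

*Upper bound.* Put $b_k=\mathbb E\log\ell_\vartheta(a_k+Z)$. These numbers are nonincreasing in $k$, with $\sum_{k\le d}b_k=D(\vartheta)$ and $db_{d+1}=\mathbb E_0S_\vartheta$. On $B$, Lemma 1(4) gives
$$\sum_jb_{\iota_j}=db_{d+1}+\sum_kM_k(b_k-b_{k+1})\le(1+\eta)D(\vartheta)-\eta\,db_{d+1}\le(1+6\eta)D(\vartheta).$$
Since $dQ/dP_0\le e^{S_\vartheta}/p(\eta)$, it follows that
$$\mathrm{KL}(Q\|P_0)\le\log(1/p(\eta))+(1-36\eta^2)L .$$
The two bounds are incompatible for large $L$. ∎

We record a consequence. For $0<\eta\le1/2$ and all $\theta$,
$$\mathrm{KL}(\bar P_\theta\|P_0)\le D((1+\eta)^2\theta)+C_\eta. \tag{3}$$
Indeed, let $k$ be the left side, and suppose it is large. The test $\{\log\Lambda_\theta>k-1\}$ has level $e^{-(k-1)}$. By Lemma 2(b), its power against $\bar P_{(1+\eta)\theta}$ is at least $1/2$. Theorem 1(b) then forces $D((1+\eta)^2\theta)>k-1$.

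## 5. Proof of Theorem 1(a)

The main step is to approximate all vectors by a family whose size does not depend on the dimension.

**Proposition 4.** For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that every $\mathbb R^d$ contains a countable set $\mathcal N$ with the following properties.

* **(N1)** For $t\ge2$, at most $\exp(C_\varepsilon\log^2t)$ elements $\vartheta\in\mathcal N$ have $D(\vartheta)\le t$.
* **(N2)** For every $\theta$, some $\vartheta\in\mathcal N$ satisfies $\vartheta\preceq(1+\varepsilon)\theta$ and $D(\vartheta)\ge(1-\varepsilon)D(\theta)-C_\varepsilon$.

### 5.1 Preliminaries

We need three properties of $H$.

**(H1)** For $u\ge-1$, $H(|u|)\le H(u)\le3H(|u|)$. Indeed, on $[-1,0]$ we have $u^2/3\le H(|u|)\le u^2/2\le H(u)\le u^2$.

**(H2)** For $u\ge0$ and $\lambda\ge1$, $H(\lambda u)\le\lambda^2H(u)$, because $H''$ decreases. By convexity, $H(|\sum u_k|)\le\sum H(|u_k|)/w_k$ for positive weights with $\sum w_k\le1$.

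**(H3)** If $u\ge-1$ and $u+v\ge-1$, then $H(u+v)\le(1+\varepsilon/2)H(u)+C'_\varepsilon H(|v|)$.

To prove (H3), take $\zeta>0$ small and suppose first that $|v|\le\zeta|u|$. Then the first term suffices. For $u\ge0$ this follows from (H2). For $u<0$ it follows from the uniform continuity and positivity of $H(u)/u^2$ on $[-1,0]$. If $|v|>\zeta|u|$, then (H1) and (H2) give $H(u+v)\le3(1+1/\zeta)^2H(|v|)$.

Write $D(s,\mu)$ for the value of $D$ at a vector with $s$ entries equal to $\mu$ and the rest zero. It equals $d\,\mathbb EH(\frac sd(\ell_\mu-1))$, which is convex in $s$ and vanishes at $s=0$.

Put $F_\mu(y)=\mathbb E\log(1+e^{y+\mu Z})$. Jensen's inequality and the bound $\log(1+x)\le x^\kappa/\kappa$ give
$$y\le F_\mu(y)\le\kappa^{-1}e^{\kappa y+\kappa^2\mu^2/2},\qquad0<\kappa\le1. \tag{4}$$

**Lemma 5.** Let $\mu\ge1$ and $1\le s\le d$. With absolute constants,
$$D(s,\mu)\asymp sF_\mu\big(\mu^2/2-\log(d/s)\big).$$
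Moreover, for $0<\eta\le1$,
$$D(s,(1+\eta)\mu)\ge c_\eta\min\{\mu^2,\ e^{\eta^2\mu^2/8}D(s,\mu)\}. \tag{5}$$

*Proof.* Let $\pi=s/d$ and $w(x)=e^{\mu x-\mu^2/2}$. Since $\mathbb E|\ell_\mu-1|\ge q_1(1)>0$, Jensen's inequality and (H2) give $H(\pi)\lesssim\mathbb EH(\pi|\ell_\mu-1|)$. Jensen's inequality also gives $H(\pi)\le\mathbb EH(\pi\ell_\mu)$. By (H1) and (H2), therefore, $D(s,\mu)\asymp d\,\mathbb EH(\pi\ell_\mu)$.

As $\ell_\mu(x)=(w(x)+w(-x))/2$, this is comparable to $d\,\mathbb EH(\pi w)$. For $u\ge0$ we have $H(u)\asymp u\log(1+u)$. Changing measure by $w$ proves the first claim.

Put $y=\mu^2/2-\log(d/s)$ and $h=\eta\mu^2$. The quantity $F_\mu(y)$ increases in both $\mu$ and $y$, so $D(s,(1+\eta)\mu)\gtrsim sF_\mu(y+h)$. If $y\ge-h/2$, then $F_\mu(y+h)\ge h/2$.

If $y<-h/2$, we use that $\log(1+e^y)$ is log-concave, and hence so is its Gaussian convolution $F_\mu$. By (4) with $\kappa=\eta/2$,
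$$\frac{F_\mu(y+h)}{F_\mu(y)}\ge\frac{F_\mu(h/2)}{F_\mu(-h/2)}\ge\frac{\eta h}4e^{\eta^2\mu^2/8}.\qquad∎$$

### 5.2 Proof of Proposition 4

Choose $\eta\le1/2$ such that $1/\eta$ is an integer, $(1+\eta)^2\le1+\varepsilon$ and $39\eta C'_\varepsilon\le\varepsilon/2$. In this proof, constants depend only on $\varepsilon$.

Put $\mu_k=\eta(1+\eta)^k$. For $k\ge1$, let $s_k$ be the least integer $s\le d$ with $D(s,\mu_k)\ge k^{-4}$. Set $s_k=\infty$ if there is none.

* The *allowed counts* for class $k$ are $0$ and, if $s_k<\infty$, the numbers $\lceil s_k(1+\eta)^i\rceil$ for integers $i\ge0$.
* The *allowed energies* are $0$ and the numbers $\sqrt d\,(1+\eta)^i$ for integers $i\ge0$.

An element of $\mathcal N$ has, for each $k$, an allowed count $n_k'$ of entries equal to $\mu_{k+1}$. Its remaining $d_0$ entries equal a common value $v\in[0,\eta]$, where $d_0v^2$ is an allowed energy. Entries are listed in decreasing order.

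**Proof of (N1).** Suppose $D(\vartheta)\le t$ and $n_k'>0$. For large $k$, (5) gives
$$t\ge D(n_k',\mu_{k+1})\ge c\min\{\mu_k^2,\ e^{\eta^2\mu_k^2/8}k^{-4}\}\ge\mu_k .$$
So only classes $k\le C\log t$ occur. By convexity, $t\ge D(n_k',\mu_k)\ge k^{-4}n_k'/s_k$, so each such class has at most $C\log t$ possible counts. By Lemma 1(3), $d_0v^2\le\sqrt{12dt}$, so there are at most $C\log t$ possible energies. The total is at most $(C\log t)^{C\log t}$, which proves (N1).

**Construction for (N2).** Call an entry of $\theta$ *small* if $|\theta_j|\le\eta$. Let $\mathcal E_0$ be the sum of squares of the small entries, and let $n_k=\#\{j:\mu_{k-1}<|\theta_j|\le\mu_k\}$.

Round $n_k$ down to an allowed count $n_k'$, and $\mathcal E_0$ down to an allowed energy $\mathcal E$. Since $d_0=d-\sum n_k'$ is at least the number of small entries, these data define an element $\vartheta\in\mathcal N$ with $d_0v^2=\mathcal E$.

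**Domination.** Each entry $\mu_{k+1}$ of $\vartheta$ can be matched with a distinct entry of $\theta$ satisfying $\mu_{k+1}\le(1+\eta)^2|\theta_j|$.

For the other entries, put $\bar q_t(\mu)=2\phi(t)(\cosh t\mu-1)/t$. By (1),
$$e^{-\mu^2/2}\bar q_t(\mu)\le q_t(\mu)\le\bar q_t(\mu).$$
The function $\bar q_t$ is convex and increasing in $\mu^2$, and vanishes at $0$. Pad the small entries with zeros to length $d_0$. Jensen's inequality gives
$$\sum_{\rm small}q_t((1+\eta)\theta_j)\ge e^{-2\eta^2}(1+\eta)^2\sum_{\rm small}\bar q_t(\theta_j)\ge d_0\bar q_t(v)\ge d_0q_t(v).$$
Thus $\vartheta\preceq(1+\varepsilon)\theta$.

**Loss in $D$.** Obtain $\theta^+$ from $\theta$ by replacing the entries of class $k$ with $\mu_k$. Obtain $\vartheta^-$ from $\vartheta$ by replacing each $\mu_{k+1}$ with $\mu_k$. Then $D^+:=D(\theta^+)\ge D(\theta)$ and $D(\vartheta)\ge D(\vartheta^-)$.

Write $\ell_{\theta^+}-\ell_{\vartheta^-}=r_1+r_2+r_3$, where
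$$r_1=\sum_{k:\,n_k<s_k}\frac{n_k}d(\ell_{\mu_k}-1),\qquad r_2=\sum_{k:\,n_k\ge s_k}\frac{n_k-n_k'}d(\ell_{\mu_k}-1),$$
$$r_3=\frac1d\sum_{\rm small}(\ell_{\theta_j}-1)-\frac{d_0}d(\ell_v-1).$$
Put $J(r)=d\,\mathbb EH(|r(Z)|)$. We bound the three terms in turn.

* By (H2) with weights $1/(2k^2)$ and the definition of $s_k$, we have $J(r_1)\le\sum_k2k^2k^{-4}\le4$.
* In $r_2$ we have $(n_k-n_k')/\eta\le n_k$. So $r_2/\eta=\ell_x-1$ for a vector $x\preceq\theta^+$. By (H1) and convexity, $J(r_2)\le\eta D(x)\le\eta D^+$.
* For $r_3$, use the Hermite expansion $\ell_\mu=\sum_i\mu^{2i}\mathrm{He}_{2i}/(2i)!$. Both $\sum_{\rm small}\theta_j^{2i}$ and $d_0v^{2i}$ lie in $[0,\eta^{2i-2}\mathcal E_0]$. Also $(\mathcal E_0-\mathcal E)^2\le d+\eta^2\mathcal E_0^2$. By orthogonality and Lemma 1(3),
$$J(r_3)\le d\,\mathbb Er_3^2\le\frac{(\mathcal E_0-\mathcal E)^2+\eta^4\mathcal E_0^2}{2d}\le1+12\eta^2D^+ .$$

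By (H2), $J(r_1+r_2+r_3)\le15+39\eta D^+$. Then (H3) gives
$$D^+\le(1+\varepsilon/2)D(\vartheta^-)+15C'_\varepsilon+(\varepsilon/2)D^+ .$$
Rearranging proves (N2). ∎

### 5.3 The test

Take $\varepsilon=\delta/10$ in Proposition 4 and define
$$A=\{x:\ S_\vartheta(x)\le D(\vartheta)-1\ \text{ for all }\vartheta\in\mathcal N\text{ with }D(\vartheta)\ge(1+\varepsilon)L\}. \tag{6}$$
This set is closed and convex. By Markov's inequality and (N1), for large $L$,
$$P_0(A^c)\le\sum_{t\in\mathbb N,\ t\ge(1+\varepsilon)L}e^{C\log^2t+2-t}\le e^{-L}.$$

Suppose $D_-(\theta)\ge L$. Apply (N2) to $(1+4\varepsilon)(1-\delta)\theta$. Since $(1+\varepsilon)^2(1+4\varepsilon)(1-\delta)\le1$, we obtain $\vartheta\preceq\theta/(1+\varepsilon)$ with
$$D(\vartheta)\ge(1-\varepsilon)(1+4\varepsilon)D_-(\theta)-C\ge(1+\varepsilon)D_-(\theta).$$
So $\vartheta$ occurs in (6). By Lemma 1(1), $\mathbb E_{\theta/(1+\varepsilon)}S_\vartheta\ge D(\vartheta)$. Lemma 2(b) now gives $P_\theta(A)\le e^{-cD_-(\theta)}$. ∎

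## 6. Offline detection

Both lower bounds follow from one lemma.

**Lemma 6.** Let $f_1,\dots,f_K\in\mathbb R^n$ be unit vectors with $\sum_l|\langle f_k,f_l\rangle|\le7$ for each $k$. Suppose $L\ge L_0$, $K\ge\alpha e^L/2$ and $D_+(\theta)\le L$. Let $X_i$ have mean $f_k(i)\theta'$, with $k$ uniform and $\theta'$ uniform on the orbit of $\theta$. Then every level-$\alpha$ test $\psi$ of zero mean has average power at most $\alpha+e^{-cL}$.

*Proof.* Put $Y_k=\sum_if_k(i)X_i$. The likelihood ratio is $K^{-1}\sum_k\Lambda_\theta(Y_k)$.

Let $L'=(1-\delta/3)L$. By Lemma 1(2), $D((1+\delta/3)\theta)\le L'$. The test $\{\Lambda_\theta>e^{L'}\}$ has level $e^{-L'}$, so Theorem 1(b) gives
$$\mathbb E_0[\Lambda_\theta;\ \Lambda_\theta>e^{L'}]\le e^{-cL}.$$

Put $g=\Lambda_\theta\mathbf 1\{\Lambda_\theta\le e^{L'}\}$ and $G=K^{-1}\sum_kg(Y_k)$. Under the null, $\mathbb EG\le1$ and $\operatorname{Var}g\le e^{L'}$. The Hermite expansion gives $|\operatorname{Cov}(g(Y_k),g(Y_l))|\le|\langle f_k,f_l\rangle|\operatorname{Var}g$, so $\operatorname{Var}G\le7e^{L'}/K$. By Cauchy–Schwarz, the power is at most
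$$e^{-cL}+\mathbb E[\psi G]\le e^{-cL}+\alpha+\sqrt{14}\,e^{-\delta L/6}.\qquad∎$$

### Proof of Theorem 2

Define the unit contrasts and CUSUM vectors
$$f_t(i)=N_t^{-1/2}\Big(\mathbf 1\{i>t\}-\frac{n-t}n\Big),\qquad Y_t=\sum_if_t(i)X_i .$$
Direct calculation gives
$$\rho(t,t'):=\langle f_t,f_{t'}\rangle=e^{-|z_t-z_{t'}|/2},\qquad Y_t\sim N(\rho(t,\tau)\theta,I_d).$$

(a) Let $\eta=\delta/4$. Choose $\mathcal T\subseteq I$ with $|\mathcal T|\le CK$ such that every $\tau\in I$ has some $t\in\mathcal T$ with $|z_t-z_\tau|\le\eta$. For that $t$, we have $\rho(t,\tau)\ge1-\eta/2$.

Let $A=A(d,(1+\eta)L,\eta)$. Note that $(1-\eta)^2\ge(1+\eta)(1-\delta)$. For large $L$ and $D_-(\theta)\ge L$, Theorem 1(a) and Lemma 1(2) give
$$2|\mathcal T|P_0(A^c)\le\alpha,\qquad P_{\lambda\theta}(A)\le e^{-cD_-(\theta)}\quad\text{for all }\lambda\ge1-\eta. \tag{7}$$
The test rejects if $Y_t\notin A$ for some $t\in\mathcal T$.

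(b) Choose $t_1<\dots<t_K$ in $I$ with distinct values of $\lfloor z_t\rfloor$. Then $|z_{t_k}-z_{t_l}|\ge|k-l|-1$, so $\sum_l\rho(t_k,t_l)\le7$. Apply Lemma 6. ∎

### Proof of Theorem 4

(a) Let $\eta=\delta/6$ and $\mathcal W=\{\lceil(1+\eta)^i\rceil:i\ge0\}$. Put $L_w=\log(n/(\alpha w))$.

Consider all intervals $(t-w,t+w']\subseteq(0,n]$ such that $w,w'\in\mathcal W$, $t$ is a multiple of $\lceil\eta w_0\rceil$, and $L_{w_0}\ge L_0$, where $w_0=\min(w,w')$. Form the difference of the sample means on $(t,t+w']$ and $(t-w,t]$, scaled to have identity covariance. Report the interval if this vector lies outside $A(d,(1+\eta)L_{w_0},\eta)$.

There are at most $C(n/w_0)\log(en/w_0)$ such checks for a given $w_0$. So, for large $L_0$, the probability of a false report is at most
$$C\alpha\sum_{w_0\in\mathcal W:\ L_{w_0}\ge L_0}(1+L_{w_0})e^{-\eta L_{w_0}}\le\alpha .$$

Now consider a change at $\tau$. Let $w$ be the largest element of $\mathcal W$ with $w+\lceil\eta w\rceil-1\le r$. Then $w\ge(1-3\eta)r$. Indeed, $w=r$ if $r\le1/\eta$. Otherwise, round up the largest power of $1+\eta$ not exceeding $r/(1+\eta)-1$. Define $w'$ from $r'$ in the same way, and let $t$ be the largest multiple of $\lceil\eta w_0\rceil$ not exceeding $\tau$.

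The resulting interval contains this change and no other. Its statistic has mean $\lambda\theta$ with $\lambda\ge(1-\eta)\sqrt{1-3\eta}\ge1-3\eta$. Since $L\le L_{w_0}\le L+1$,
$$D((1-\eta)\lambda\theta)\ge(1+2\eta)D_-(\theta)\ge(1+\eta)L_{w_0}.$$
Theorem 1(a) applies.

(b) By symmetry assume $r\le r'$, and put $N=rr'/(r+r')$. Let $f$ equal $-\sqrt N/r$ on $r$ consecutive points, $\sqrt N/r'$ on the next $r'$ points, and zero elsewhere. This is a unit vector, and at least $n/(2r)=\alpha e^L/2$ of its shifts by multiples of $r$ fit in $\{1,\dots,n\}$.

We have $\|f\|_1=2\sqrt N$, and the sum of $|f|$ over any residue class modulo $r$ is at most $3\sqrt N/r$. So the sums of absolute correlations are at most $6N/r\le6$. Apply Lemma 6. ∎

## 7. Localization: proof of Theorem 3

### Upper bound

As in [WS], we project the data and then locate a scalar change. Our direction is a normal to a smoothed acceptance region. It need not estimate $\theta/\|\theta\|$ consistently. We split the data by adding noise, as in data fission [LDWR], and we smooth as in [CRK].

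Write $D=D_-(\theta)$. Take $\eta,\mathcal T,A$ from the proof of Theorem 2, and put $\sigma^2=\eta/2$. With independent $W_i\sim N(0,I_d)$, the samples
$$X_i'=X_i+\sigma W_i,\qquad X_i''=X_i-W_i/\sigma$$
are independent. Denote their CUSUM vectors by $Y_t'$ and $Y_t''$.

**Step 1: a direction.** For $W\sim N(0,I_d)$, define
$$p(y)=\mathbb P\big(y+\sigma W\in\sqrt{1+\eta}\,A\big),\qquad A'=\{p\ge1/2\}.$$
The set $A'$ is closed and convex, by log-concavity. The noise vectors $\zeta_t=Y_t'-\rho(t,\tau)\theta$ satisfy $\mathbb E[1-p(\zeta_t)]=P_0(A^c)$. By (7) and Markov's inequality, with probability at least $1-\alpha$ we have $\zeta_t\in A'$ for all $t\in\mathcal T$.

At the grid point $t$ nearest to $\tau$ in the $z$ scale, $\rho(t,\tau)/\sqrt{1+\eta}\ge1-\eta$. So (7) gives $\mathbb Ep(Y_t')\le e^{-cD}$. By the Neyman–Pearson lemma,
$$p(y)\ge\Phi(-\operatorname{dist}(y,A')/\sigma).$$
Markov's inequality then gives $\operatorname{dist}(Y_t',A')\ge c\sqrt D$ with probability at least $1-e^{-cD}$.

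Let $\hat t\in\mathcal T$ maximize this distance. Let $v$ be the unit vector pointing to $Y'_{\hat t}$ from its projection onto $A'$, or any unit vector if the distance is zero. By convexity, $\langle v,Y'_{\hat t}-y\rangle\ge\operatorname{dist}(Y'_{\hat t},A')$ for all $y\in A'$. Take $y=\zeta_{\hat t}$. Outside an event of probability $\alpha+e^{-cD}$, we obtain
$$\langle v,\theta\rangle\ge c\sqrt D\,e^{h/2},\qquad h=|z_{\hat t}-z_\tau|. \tag{8}$$

**Step 2: a location.** Define
$$\hat\tau\in\arg\max_{1\le t<n}\ e^{-|z_t-z_{\hat t}|/4}\langle v,Y_t''\rangle .$$
Condition on $X'$ and assume (8). Write $z=z_t-z_\tau$. After division by $\sqrt{1+\sigma^{-2}}$, the process $\langle v,Y_t''\rangle$ has the law of $\beta e^{-|z|/2}+U(z)$. Here $\beta\ge c\sqrt De^{h/2}$, and $U$ is a stationary Ornstein–Uhlenbeck process with covariance $e^{-|z-z'|/2}$.

Let $\omega(z)$ be the ratio of the weight at $t$ to the weight at $\tau$. The triangle inequality gives
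$$e^{-|z|/4}\le\omega(z)\le\min\{e^{|z|/4},\ e^{h/2-|z|/4}\}.$$
Therefore $\hat\tau=t$ implies
$$\omega(z)U(z)-U(0)\ge\beta(1-e^{-|z|/4})\ge\tfrac\beta5\min(|z|,1). \tag{9}$$

For $|z|\ge1$, (9) forces $\sup_ze^{-|z|/4}|U(z)|\ge c\sqrt D$. The supremum of $|U|$ on a unit interval has a Gaussian tail. A union bound over unit intervals shows that this event has probability at most $Ce^{-cD}$.

Put $z_*=r/(eN_\tau)$. For $z_*\le z\le1$, write $U(z)=e^{-z/2}(U(0)+B(e^z-1))$, with $B$ a Brownian motion. The left side of (9) is at most $z|U(0)|+|B(e^z-1)|$. So (9) forces either $|U(0)|\ge\beta/10$ or $\sup_{y\ge z_*}|B(y)|/y\ge\beta/20$. By time inversion and the reflection principle, this has probability at most $Ce^{-cDz_*}$. Negative $z$ are symmetric.

Finally, $dt/dz_t=N_t$ and $|d\log N_t/dz_t|\le1$. Hence $|t-\tau|>r$ implies $|z|\ge z_*$. This proves (a). ∎

### Lower bound

Let $Q_t$ be the law of the data with means $f_t(i)\theta'$, where $\theta'$ is uniform on the orbit of $\theta$. Its likelihood ratio against pure noise is $\Lambda_\theta(Y_t)$.

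Put $\eta=\delta/4$, $\rho=\rho(\tau,\tau+k)$ and $F(\lambda)=\mathbb E_{\lambda\theta}\log\Lambda_\theta$. The function $F$ is convex and $F(1)\ge0$. Therefore
$$\mathrm{KL}(Q_\tau\|Q_{\tau+k})=F(1)-F(\rho)\le\frac{1-\rho}\eta F(1+\eta).$$
By Gibbs' inequality and (3),
$$F(1+\eta)\le\mathrm{KL}(\bar P_{(1+\eta)\theta}\|P_0)\le D_+(\theta)+C .$$
Also $1-\rho\le(z_{\tau+k}-z_\tau)/2\le k/N_\tau$.

The Bretagnolle–Huber inequality states that $P(E)+Q(E^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$. Applying it to $E=\{\hat\tau\ge\tau+k/2\}$ proves (b). ∎

## 8. Sequential detection: proof of Theorem 5

Let $\eta=\delta/20$.

(a) Use the window lengths $w=\lceil(1+\eta)^i\rceil$, $i\ge0$, with $w\le\gamma e^{-L_0}$. At each time $t\ge w$ divisible by $\lceil\eta w\rceil$, stop if
$$w^{-1/2}\sum_{i=t-w+1}^tX_i\notin A\big(d,(1+\eta)\log(\gamma/w),\eta\big).$$
For large $L_0$,
$$\mathbb P_\infty(T\le2\gamma)\le\frac2\eta\sum_w(w/\gamma)^\eta\le\frac12,$$
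so $\mathbb E_\infty T\ge\gamma$.

Put $\lambda=(1+\eta)^2/(1-\eta)^2$. Since $\gamma\ge C(m+1)$, some window length satisfies $\lambda m\le w\le(1+\eta)\lambda m+1$. By Lemma 1(2),
$$D((1-\eta)\sqrt w\,\Delta)\ge(1+\eta)\log(\gamma/w).$$
So each check of this length on post-change data stops with probability at least $1-\eta$.

Every block of $w+\lceil\eta w\rceil-1\le(1+\eta)w$ consecutive observations contains a checked window, and disjoint blocks are independent. The conditional expected delay is therefore at most $(1+\eta)w/(1-\eta)\le(1+\delta)(m+1)$.

(b) We use a reduction of Lai [La]. Let $k=\lfloor m/(1+\eta)^2\rfloor$. If $k=0$, the claim is trivial.

Otherwise, some $\nu$ has $\mathbb P_\infty(T>\nu)>0$ and $\mathbb P_\infty(T\le\nu+k\mid T>\nu)\le k/\gamma$. If not, we would have
$$\mathbb E_\infty T\le k\sum_{j\ge0}\mathbb P_\infty(T>jk)<k\sum_{j\ge0}(1-k/\gamma)^j=\gamma .$$
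Given $T>\nu$, the event $\{T\le\nu+k\}$ is a randomized test on the next $k$ observations, with level at most $m/\gamma$. A sufficient statistic has law $P_{\sqrt k\Delta}$, and $D((1+\eta)\sqrt k\Delta)\le\log(\gamma/m)$.

By Theorem 1(b), the power is at most $\eta$ for some jump in the orbit. The delay for that jump is at least $(1-\eta)(k+1)\ge(1-\delta)m$. ∎

## 9. Sparse classes

### Proof of Theorem 6

Let $g(x)$ be a convex nondecreasing function of $x^2$ with $\mathbb Ee^{g(Z)}<\infty$. Then $\mathbb Eg(\mu+Z)$ is convex and nondecreasing in $\mu^2$. Indeed, $(\mu+Z)^2$ is $\chi^2_{1+2j}$ with $j$ Poisson of mean $\mu^2/2$. The conditional expectation is convex and nondecreasing in $j$, and Poisson averaging preserves both properties.

The variational formula for relative entropy gives $D(\theta)\ge\sum_j\mathbb Eg(\theta_j+Z)-d(\mathbb Ee^{g(Z)}-1)$. By Jensen's inequality, every $s$-sparse $\theta$ with $\|\theta\|^2\ge s\mu^2$ therefore satisfies
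$$D(\theta)\ge s\,\mathbb E[g(\mu+Z)-g(Z)]-d\,\mathbb E[e^{g(Z)}-1-g(Z)]. \tag{10}$$

**Case (i).** Let $\pi=s/d$ and $u=\pi(\ell_{\mu_*}-1)$. Here $\mu_*$ is bounded and
$$d\,\mathbb Eu^2=d\pi^2(\cosh\mu_*^2-1)=2L,$$
so $\pi\mu_*^2\to0$. Since $u\ge-\pi\mu_*^2/2$, we have $H(u)\le(1+o(1))u^2/2$. Thus $D(s,\mu_*)\le(1+o(1))L$.

For the converse, let $g=u$ on $[-x_0,x_0]$, and extend $g$ along its tangent line as a function of $x^2$. Then
$$|g|\le C_{x_0}\pi\mu_*^2(1+x^2),\qquad 0\le u-g\le\pi(\cosh\mu_*x-1)\mathbf 1\{|x|>x_0\}.$$
By the first bound, the right side of (10) with $\mu=\mu_*$ equals
$$d\,\mathbb E[ug]-\tfrac d2\mathbb Eg^2+o(L)=L-\tfrac d2\mathbb E(u-g)^2+o(L).$$
By the second bound, $d\,\mathbb E(u-g)^2/L$ is uniformly small for large $x_0$. Lemma 1(2) turns these two estimates into $R^2\sim s\mu_*^2$.

In the other three cases $\mu_*\to\infty$. Fix $\eta\in(0,1)$ and put $\mu^2=(1-\eta)\mu_*^2$. Lemma 5 and (4) give, for $0<\kappa\le1$,
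$$D(s,\mu)\le\frac{Cs}\kappa\exp\{-\kappa a+\kappa(1+\kappa)\mu^2/2\}. \tag{11}$$

**Cases (ii) and (iii), lower bound on $R$.** In case (ii), taking $\kappa=1$ gives $D(s,\mu)=o(L)$.

In case (iii), put $\kappa_0=\sqrt{2b}/\mu_*\in[0,1]$, so that $a=(1+2\kappa_0)\mu_*^2/2$. With $\kappa=\max(\kappa_0,\eta/2)$, the right side of (11) is
$$\frac{CL}\kappa\exp\Big\{\frac{\mu_*^2}2\big[(\kappa-\kappa_0)^2-\eta\kappa(1+\kappa)\big]\Big\}\le C_\eta Le^{-\eta^2\mu_*^2/8}=o(L).$$
In both cases, eventually $R^2\ge(1-\eta)s\mu_*^2$.

**Cases (ii) and (iii), upper bound on $R$.** Put $t=2\mu_*$ in case (ii) and $t=\sqrt{2(a+b)}$ in case (iii). Let $p_*=e^{-(t-\mu_*)^2/2}$. In both cases
$$sp_*\ge L,\qquad s^2p_*^2e^{t^2/2}=dL .$$
Take $g(x)=\beta(x^2-t^2)_+$ with $\beta=L/(4sp_*)\le1/4$. The bound $\mathbb P(Z^2>y)\le e^{-y/2}$ gives
$$d\,\mathbb E[e^g-1-g]\le16d\beta^2e^{-t^2/2}=L .$$
Next,
$$\mathbb E[g(\mu_*+2+Z)-g(Z)]=\beta\int_t^\infty2x\,q_x(\mu_*+2)\,dx\ge c\beta\mu_*p_* .$$
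For the last inequality, restrict to $x\in[t,t+1]$, and to $y\in[\mu_*+1,\mu_*+2]$ in (1). By (10), every $s$-sparse $\theta$ with $\|\theta\|^2\ge s(\mu_*+2)^2$ has $D(\theta)\ge(c\mu_*-1)L>L$. So $R^2\le s(\mu_*+2)^2$.

**Case (iv).** In (2), condition on whether the chosen coordinate belongs to a fixed $s$-set containing the support. The entropy of that indicator is at most $s(a+1)/d$. Hence every $s$-sparse $\theta$ satisfies
$$D(\theta)\ge\frac{\|\theta\|^2}2-s(a+1)-\frac s2\log\Big(1+\frac{\|\theta\|^2}s\Big).$$
This gives $R^2\le(1+o(1))s\mu_*^2$.

For the converse, suppose first that $L/s<\eta\mu_*^2/4$. Then $\mu^2/2-a\le-\eta\mu_*^2/4$, and (11) with $\kappa=\eta/4$ gives $D(s,\mu)=o(s)=o(L)$.

Otherwise, drop the zero coordinates from $\mathbb E_\theta S_\theta$, since their contribution is nonpositive. This gives, eventually,
$$D(s,\mu)\le s\big[\log2+(\mu^2/2-a)_++\mu\big]\le L-s\big[\eta\mu_*^2/4-\mu_*-\log2\big]\le L .$$
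So $R^2\ge(1-\eta)s\mu_*^2$.

Finally, if $dL/s^2$ is bounded and $L/d$ is bounded away from zero, then $s\asymp d\asymp L$. In that regime $R^2\asymp L$ by Lemma 1(3). The general order of $R^2$ follows by passing to subsequences. ∎

### Proof of Corollary 7

(a) By continuity of $D$, an $s$-sparse $\theta$ with $\|\theta\|\ge R/(1-\delta)$ has $D_-(\theta)\ge L$. Some $s$-sparse $\theta$ of norm $R/(1+\delta)$ has $D_+(\theta)\le L$. Apply Theorem 2. By Lemma 1(2), replacing $L$ by $\log\log n$ changes $R$ by a factor $1+o(1)$.

(b) Fix $\delta=1/2$. Theorem 3(a), with $\alpha=1/20$ and $r=N_\tau/M$, shows that $\|\theta\|\ge2R(d,s,CM)$ is sufficient.

For necessity, take $\tau=\lfloor n/2\rfloor$ and $k=\lceil3N_\tau/M\rceil\le4N_\tau/M$. Then $k/2>N_t/M$ for $t\in\{\tau,\tau+k\}$. For small $c$, Theorem 3(b) gives failure probability at least $1/5$ for some $s$-sparse jump of norm $\frac23R(d,s,cM)$. Theorem 6 gives the order of both thresholds. ∎
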